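\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\K}{\overline{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\gsk}{\mathbf{K}_+}
\newcommand{\alg}{\mathrm{ac}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\vv}{val}
\DeclareMathOperator{\vrv}{vrv}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\wgt}{wgt}
\DeclareMathOperator{\jcb}{Jcb}

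\begin{document}

\title[Generic polydiscs and lifting in ACVF]{Generic polydiscs and lifting in algebraically closed valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the first two steps of the Hrushovski--Kazhdan construction of motivic integration, as formulated by Yin: over a $(\VF,\Gamma)$-generated substructure, the lifting map from $\RV$ to $\VF$ induces surjective homomorphisms of Grothendieck semigroups, with or without volume forms. The proof starts from quantifier elimination. Its main point is that every definable map between two generic $\rv$-polydiscs of the same dimension is a bijection.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Model theory has produced two general frameworks for motivic integration, due to Cluckers and Loeser~\cite{CL} and to Hrushovski and Kazhdan~\cite{HK}. The second classifies the definable sets of an algebraically closed valued field $\VF$ of residue characteristic $0$, up to definable bijection, by sets in the leading term sort $\RV$. Yin~\cite{Yin} simplified the first part of this construction for the pure valued field language. Forey and Yin~\cite{FY} later refined the theory, and Stout and Vermeulen~\cite{SV} extended it to Hensel minimal fields.

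The two sorts are compared through the lifting map $\LL$, which pulls a set in $\RV$ back along $\rv:\VF\to\RV$. We are concerned with two assertions about it.
\begin{itemize}
\item \emph{Step 1.} Every definable set is carried onto such a pullback by a special bijection, which is a composition of fiberwise translations of a restricted kind (Corollary~\ref{cor:pullback}).
\item \emph{Step 2.} If the parameters come from $\VF$ and the value group $\Gamma$, then isomorphisms in $\RV$ lift to definable bijections in $\VF$ (Theorem~\ref{thm:lift}). Those that preserve volume forms have lifts that do so too (Theorem~\ref{thm:vollift}).
\end{itemize}
Together they give the main theorem of \cite[Corollaries~7.7 and~10.6]{Yin}: over a $(\VF,\Gamma)$-generated substructure, $\LL$ induces surjective homomorphisms
\begin{equation}\label{eq:main}
\begin{aligned}
\gsk\RV[k,\cdot]&\longrightarrow\gsk\VF[k,\cdot], &\qquad \gsk\RV[k]&\longrightarrow\gsk\VF[k],\\
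\gsk\mu\RV[k]&\longrightarrow\gsk\mu\VF[k], &\gsk\mu_\Gamma\RV[k]&\longrightarrow\gsk\mu_\Gamma\VF[k].
\end{aligned}
\end{equation}
We prove this theorem in full. The third step of the construction, which describes the kernels, lies outside both \cite{Yin} and this paper.

The difficulty in Step~2 is to make the lift bijective. The result originates in \cite[\S6]{HK}. The proof in \cite[\S7]{Yin} finds a system of equations for each direction of a correspondence, combines the two systems so that two Jacobians are nonsingular at once, and applies a weighted multivariate Hensel lemma in both directions. We observe that bijectivity need not be arranged. Call an $\rv$-polydisc generic if no nonzero polynomial over the base field has a zero in it. Every definable function from such a polydisc to $\RV$ is constant. Applied to the characteristic function of the image, this shows that a definable map between generic polydiscs of equal dimension is onto. Applied to $\rv(x-m(x))$, where $m(x)$ is the mean of the fiber through $x$, it shows that the map is injective. So the coordinates of a lift can be chosen independently of one another.

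Section~\ref{sec:prelim} states quantifier elimination, the only theorem on valued fields that we quote. Section~\ref{sec:generic} proves the observation above, and Section~\ref{sec:cat} recalls the categories. Steps~1 and~2 occupy Sections~\ref{sec:special} and~\ref{sec:lift}. Jacobians are computed in Section~\ref{sec:diff}, and volume forms are treated in Section~\ref{sec:vol}.

Beyond quantifier elimination, the argument needs no form of Hensel's lemma, no $C$-minimality, and no exchange principle or dimension theory in $\RV$. One short lemma replaces the theory of continuity and limit sets in \cite[\S\S8--9]{Yin}. We do not factor morphisms into relatively unary ones, as is done in \cite[\S6]{FY}. Nor do we use the theory of Hensel minimality, on which the much more general results of \cite{SV} rest.

Several ingredients are borrowed. Centering at means comes from \cite{HK,Yin}, and Section~\ref{sec:special} is the argument of \cite[Theorem~5.4]{Yin} recast as one explicit recursion. Lemma~\ref{lem:effective} is the property called effectivity in \cite{HK,SV}. Differentiating a polynomial until a root becomes simple goes back to Cohen~\cite{Cohen} and is used in \cite[Lemma~7.4]{Yin}. Splitting off dependent coordinates by means of centers, and rescaling one of them to correct a Jacobian, appears in \cite[Theorem~9.16]{Yin}. The closest antecedent we know of Proposition~\ref{prop:auto} is the study of transitive balls in \cite[\S3]{HK}. What we add is that proposition and its use as the source of lifts. Every borrowed ingredient is proved below.

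\section{Preliminaries}\label{sec:prelim}

Let $\VF$ be a sufficiently saturated, algebraically closed, nontrivially valued field, with valuation $\vv$, valuation ring $\OO$, maximal ideal $\MM$, value group $\Gamma$, and residue field $\K$ of characteristic $0$. Put $\RV^\times=\VF^\times/(1+\MM)$ and $\RV=\RV^\times\cup\{\infty\}$. The quotient map $\rv$, extended by $\rv(0)=\infty$, acts coordinatewise on tuples. The valuation induces a map $\vrv:\RV^\times\to\Gamma$ with kernel $\K^\times$. By a \emph{ball} we mean a set $c+\rv^{-1}(r)$, that is, an open ball or a point. The algebraic closure of a field $E$ is $E^\alg$.

\begin{conv}
Fix a small substructure $S$, which may include elements of $\Gamma$, and let $F$ be the field generated by $\VF(S)$. Definability and $\acl$ are taken over $S$. A set is \emph{$\RV$-definable} if it is definable with additional parameters from $\RV$. For a tuple $x$ in $\VF$, let $\td(x)$ be the transcendence degree of $F(x)$ over $F$. The substructure $S$ is \emph{$(\VF,\Gamma)$-generated} if it is interdefinable with the union of $F$ and a subset of $\Gamma$.
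\end{conv}

\begin{thm}[Quantifier elimination]\label{thm:qe}
Let $E$ be a subfield of $\VF$.
\begin{enumerate}
\item If $A\sub\VF^n\times\RV^m$ is defined with parameters from $E\cup\RV$, then there are $P_1,\dots,P_l\in E[X_1,\dots,X_n]$ such that the fiber $A_x\sub\RV^m$ depends only on $\rv(P_1(x)),\dots,\rv(P_l(x))$.
\item The type of $y\in\VF$ over $E\cup\Gamma$ is determined by the values $\vv(P(y))$ for $P\in E[Y]$.
\item A subset of $\K^n$ defined with parameters from $E$ is constructible over the residue field of $E$.
\end{enumerate}
\end{thm}

These statements are read off from the quantifier-free formulas of three standard languages. See \cite[Proposition~4.3]{Flenner} or \cite[Theorem~3.10]{YinQE} for (1), and \cite[Theorem~2.1.1]{HHM} for (2) and (3).

Compactness is used in two ways. A small set that is definable with parameters is finite. And if, for each $u$ in a definable set, some $u$-definable function satisfies a given first-order condition, then such functions can be chosen in a definable family.

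\section{Structural properties of polydiscs}\label{sec:generic}

\begin{lem}\label{lem:ball}
\begin{enumerate}
\item A ball contains the mean of any finite nonempty family of its points.
\item If a polynomial $P$ has no zero in a product of balls, then $\rv\circ P$ is constant there.
\end{enumerate}
\end{lem}
\begin{proof}
A ball is a coset of an $\OO$-module, and $\mathbb Q\sub\OO$. This gives (1). For (2), vary one coordinate at a time and factor the polynomial. It remains to consider $Y-a$ with $a$ outside the ball, and then $\vv(y-y')>\vv(y-a)$ for all $y,y'$ in the ball.
\end{proof}

\begin{lem}\label{lem:alg}
Let $x$ be a tuple in $\VF$. If $b\in\VF$ is algebraic over $x$ and parameters from $\RV$, then $b\in F(x)^\alg$. In particular, if an $\RV$-definable bijection sends $(x,u)$ to $(y,w)$, where $u,w$ are the $\RV$-coordinates, then $F(x)^\alg=F(y)^\alg$.
\end{lem}
\begin{proof}
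Apply Theorem~\ref{thm:qe}(1), with $E=F(x)$, to a finite set witnessing that $b$ is algebraic. If $b\notin E^\alg$, some open ball around $b$ avoids the roots of the resulting nonzero polynomials. By Lemma~\ref{lem:ball}(2) the finite set contains this ball, which is absurd.
\end{proof}

\begin{defn}
A tuple $t\in(\RV^\times)^n$ is \emph{generic} if $\td(x)=n$ for every $x\in\rv^{-1}(t)$. The empty tuple is generic.
\end{defn}

\begin{lem}\label{lem:homog}
If $t$ is generic, then $\rv^{-1}(t)$ has no proper nonempty $\RV$-definable subset. Hence every $\RV$-definable function $\rv^{-1}(t)\to\RV$ is constant.
\end{lem}
\begin{proof}
A nonzero $P\in F[X]$ has no zero in $\rv^{-1}(t)$, so $\rv\circ P$ is constant there. Apply Theorem~\ref{thm:qe}(1).
\end{proof}

\begin{prop}\label{prop:auto}
Let $t,s\in(\RV^\times)^n$ be generic. Every $\RV$-definable map $\phi:\rv^{-1}(t)\to\rv^{-1}(s)$ is a bijection.
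\end{prop}
\begin{proof}
If $y=\phi(x)$, then $y$ is algebraic over $F(x)$ by Lemma~\ref{lem:alg}. Since $\td(y)=n$, also $x$ is algebraic over $F(y)$. So the fibers of $\phi$ are small, hence finite. By Lemma~\ref{lem:homog} for $s$, the map $\phi$ is onto and all its fibers have the same size.

Let $m(x)$ be the mean of the fiber through $x$. By Lemma~\ref{lem:homog} for $t$, each $\rv(x_i-m_i(x))$ is a constant $r_i$. As $x$ runs through a fiber, the elements $x_i-m_i(x)$ have mean $0$. Thus $0\in\rv^{-1}(r_i)$ by Lemma~\ref{lem:ball}(1), that is, $r_i=\infty$. So every point equals the mean of its fiber, and $\phi$ is injective.
\end{proof}

\section{The categories and the lifting map}\label{sec:cat}

We use the categories of \cite[\S4]{Yin}. Only their isomorphisms matter here.

\begin{defn}
A definable set $A\sub\VF^n\times\RV^m$ has \emph{$\VF$-dimension at most $k$} if it admits a definable finite-to-one map to some $\VF^k\times(\RV\cup\Gamma)^l$. These sets are the objects of $\VF[k,\cdot]$, and the isomorphisms are the definable bijections. The full subcategory $\VF[k]$ consists of the objects whose fibers $A_x$, for $x\in\VF^n$, are all finite.
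\end{defn}

A \emph{finite correspondence} is a definable set $C\sub\RV^k\times\RV^k$ on which both projections to $\RV^k$ are finite-to-one. The \emph{weight} $\wgt(t)$ of a tuple in $\RV$ is the number of its entries different from $\infty$.

\begin{defn}
The objects of $\RV[k,\cdot]$ are the definable pairs $(U,f)$ with $U\sub\RV^m$ and $f:U\to\RV^k$. Those with $f$ finite-to-one form the full subcategory $\RV[k]$. An isomorphism $G:(U,f)\to(V,g)$ is a definable bijection $U\to V$ such that $\wgt(f(u))=\wgt(g(G(u)))$ for all $u$, and
\[
C_G=\{(f(u),g(G(u))):u\in U\}
\]
is a finite correspondence. The \emph{lifting map} is
\[
\LL(U,f)=\{(x,u)\in\VF^k\times U:\rv(x)=f(u)\}.
\]
A \emph{lift} of $G$ is a definable bijection $\LL(U,f)\to\LL(V,g)$ of the form $(x,u)\mapsto(\Phi_u(x),G(u))$.
\end{defn}

For each category, $\gsk$ denotes the semigroup of isomorphism classes under disjoint union. The map $\LL$ preserves disjoint unions and sends objects of $\RV[k]$ to objects of $\VF[k]$.

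\section{Special bijections}\label{sec:special}

In this section $S$ is arbitrary. An \emph{$\rv$-polydisc} is a set $\rv^{-1}(t)\times\{u\}$, where $t,u$ are tuples in $\RV$. An \emph{$\RV$-pullback} is a union of $\rv$-polydiscs. The \emph{canonical bijection} is $\mathbf c(x,u)=(x,\rv(x),u)$. We omit repeated $\RV$-coordinates from the notation.

\begin{defn}[{\cite[Definition~5.1]{Yin}}]
Let $A$ be the image of a definable set under $\mathbf c$. Write its points as $(x,y,u)$, where $y$ is one chosen $\VF$-coordinate. Let $C$ be a definable union of $\rv$-polydiscs that meet $A$. Let $\lambda$ be a definable function such that $\rv(\lambda(x,u))=\rv(y)$ for all $(x,y,u)\in A\cap C$. The \emph{centripetal transformation} with \emph{locus} $C$ and \emph{focus} $\lambda$ replaces $y$ by $y-\lambda(x,u)$ on $A\cap C$ and fixes the rest of $A$. A \emph{special bijection} is obtained by applying $\mathbf c$ and centripetal transformations in turn, finitely many times.
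\end{defn}

A special bijection remains special when it is restricted to a definable subset or extended by the identity to further coordinates.

\begin{thm}\label{thm:special}
Let $P_1,\dots,P_l\in F[X_1,\dots,X_n]$. There is a special bijection $T$ from $\VF^n$ onto an $\RV$-pullback such that every $\rv\circ P_i\circ T^{-1}$ is constant on each $\rv$-polydisc of the image.
\end{thm}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write points as $(x,y)\in\VF^{n-1}\times\VF$. Let $R(x)$ be the set of roots of those $P_i(x,Y)$ that are nonzero, and let $d$ bound $|R(x)|$ for all $x$. Starting from $c_0=0$, put
\[
r_j=\rv(y-c_j),\qquad D_j=c_j+\rv^{-1}(r_j),\qquad R_j=R(x)\cap D_j.
\]
Let $c_{j+1}$ be the mean of $R_j$ if $R_j\ne\emptyset$, and $c_{j+1}=c_j$ otherwise. Thus $c_{j+1}$ is a definable function of $(x,r_0,\dots,r_j)$.

If $R_j\neq\emptyset$, then $c_{j+1}\in D_j$, while $D_{j+1}$ is either $\{y\}$ or a ball around $y$ that omits $c_{j+1}$. So $D_{j+1}\sub D_j$ in all cases. It follows that, for fixed $x$, the ball $D_j$ consists of exactly those $y$ that produce the given $r_0,\dots,r_j$. If $R_{j+1}=R_j\ne\emptyset$, then $D_{j+1}$ contains the mean $c_{j+1}$ and so equals $\{y\}$. Therefore $D_d=\{y\}$ or $R_d=\emptyset$. In both cases each $\rv(P_i(x,\cdot))$ is constant on $D_d$.

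We must still arrange that the loci of these translations are $\RV$-pullbacks. Put $e_j=1$ if $c_{j+1}\ne c_j$, and $e_j=\infty$ otherwise. Consider the definable family
\[
W_x=\bigl\{\bigl(r_0,\dots,r_d,\ e_0,\dots,e_d,\ \rv(P_1(x,y)),\dots,\rv(P_l(x,y))\bigr):y\in\VF\bigr\}.
\]
Theorem~\ref{thm:qe}(1) and the inductive hypothesis give a special bijection $T'$ from $\VF^{n-1}$ onto an $\RV$-pullback such that $W_x$ depends only on the $\rv$-polydisc $\mathfrak q$ containing $T'(x)$. Define
\[
T_j(x,y)=(T'(x),\,y-c_j,\,r_0,\dots,r_j).
\]
The image of $T_j$ is the union of the polydiscs $\mathfrak q\times\rv^{-1}(r_j)\times\{(r_0,\dots,r_j)\}$, where $(r_0,\dots,r_j)$ begins a tuple of the corresponding $W_x$. Since $W_x$ and $r_0,\dots,r_j$ determine $e_j$, the part of this image where $e_j=1$ is an $\RV$-pullback. Take it as locus, and take $c_{j+1}-c_j\in\rv^{-1}(r_j)$ as focus. This centripetal transformation, followed by $\mathbf c$, turns $T_j$ into $T_{j+1}$. As $T_0$ is special, so is $T=T_d$. Finally, $W_x$ and $r_0,\dots,r_d$ determine every $\rv(P_i(x,y))$.
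\end{proof}

\begin{cor}\label{cor:pullback}
Let $A\sub\VF^n\times\RV^m$ be definable, and let $\omega$ be a definable function from $A$ to $\RV$ or to $\Gamma$. There is a special bijection $T$ from $A$ onto an $\RV$-pullback such that $\omega\circ T^{-1}$ is constant on each $\rv$-polydisc of $T(A)$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:qe}(1) to the graph of $\omega$, pulled back along $\vrv$ in the second case. Apply Theorem~\ref{thm:special} to the resulting polynomials, extend by the identity on $\RV^m$, and restrict to $A$.
\end{proof}

\begin{cor}\label{cor:onto}
For a definable $A\sub\VF^n\times\RV^m$, the following are equivalent:
\begin{enumerate}
\item $A\in\VF[k,\cdot]$;
\item $\td(x)\le k$ for all $(x,u)\in A$;
\item $A$ is in definable bijection with $\LL(U,f)$ for some $(U,f)\in\RV[k,\cdot]$.
\end{enumerate}
If $A\in\VF[k]$, then every such $(U,f)$ lies in $\RV[k]$.
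\end{cor}
\begin{proof}
Clearly (3) implies (1), and (1) implies (2) by Lemma~\ref{lem:alg}. Assume (2). This condition is invariant under definable bijections, so we may suppose that $A$ is an $\RV$-pullback. Let $U=\{(\rv(x),u):(x,u)\in A\}$. For $(t,u)\in U$, some $x\in\rv^{-1}(t)$ has $\td(x)=\wgt(t)$, so $\wgt(t)\le k$. Let $f(t,u)$ list the entries of $t$ other than $\infty$, padded with $\infty$ to length $k$. This gives (3).

Suppose $A\in\VF[k]$, and let $(y,w)\in\LL(U,f)$ correspond to $(x,u)\in A$. Then $x\in\acl(y)$ by Lemma~\ref{lem:alg}, and $u\in\acl(x)$, so $w\in\acl(y)$. Hence $f^{-1}(\rv(y))$ is small, and therefore finite.
\end{proof}

\section{Lifting correspondences from $\RV$ to $\VF$}\label{sec:lift}

From now on $S$ is $(\VF,\Gamma)$-generated.

\begin{lem}\label{lem:effective}
If $x$ is a tuple in $\VF$ and $r\in\RV\cap\acl(x)$, then $r\in\rv(F(x)^\alg)$.
\end{lem}
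\begin{proof}
Let $E=F(x)^\alg$, suppose $r\notin\rv(E)$, and put $\gamma=\vrv(r)$. Any $y$ of value $\gamma$ with $\rv(y)\notin\rv(E)$ satisfies $\vv(y-e)=\min\{\gamma,\vv(e)\}$ for all $e\in E$. Polynomials over $E$ split, so by Theorem~\ref{thm:qe}(2) all such $y$ have the same type over $E\cup\Gamma$. Hence every element of the infinite set $\vrv^{-1}(\gamma)\smallsetminus\rv(E)$ has the same type as $r$ over $E\cup\Gamma$. This contradicts $r\in\acl(x)$.
\end{proof}

\begin{rem}\label{rem:roots}
Let $Q\in\OO[Y]$ have nonzero reduction $\overline Q$, and count roots with multiplicity. Factoring $Q$ into linear factors shows that the number of its roots with residue $\xi$ is the order of $\overline Q$ at $\xi$. Since $\K$ has characteristic $0$, if $Q$ has $m\ge1$ roots in $1+\MM$, then $Q^{(m-1)}$ has exactly one. By scaling, the last statement holds for every nonzero $Q\in\VF[Y]$ and every ball $\rv^{-1}(r)$ with $r\ne\infty$.
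\end{rem}

\begin{lem}\label{lem:center}
Let $t$ be generic and $r\in\RV^\times$. Suppose that $r\in\rv(F(x)^\alg)$ for some $x\in\rv^{-1}(t)$, or equivalently that $(t,r)$ is not generic. Then there is $P\in F[X,Y]$ such that, for every $x\in\rv^{-1}(t)$, the polynomial $P(x,Y)$ has exactly one root $c_r(x)$ in $\rv^{-1}(r)$, and this root is simple.
\end{lem}
\begin{proof}
For the given $x$, choose $Q\in F[X,Y]$ such that $Q(x,Y)$ is nonzero and has $m\ge1$ roots in $\rv^{-1}(r)$. Then $P=\partial_Y^{m-1}Q$ works for this $x$ by Remark~\ref{rem:roots}, and hence for every $x$ by Lemma~\ref{lem:homog}.
\end{proof}

We call the $(t,r)$-definable function $c_r:\rv^{-1}(t)\to\rv^{-1}(r)$ a \emph{center of $r$ over $t$}.

\begin{lem}\label{lem:local}
Let $t,s\in(\RV^\times)^n$ with $\acl(t)=\acl(s)$. Reorder each tuple so that $t'=(t_1,\dots,t_d)$ and $s'=(s_1,\dots,s_e)$ are maximal generic subtuples. Then $d=e$, and every $r\in\RV^\times\cap\acl(t)$ has a center $c_r$ over $t'$. With $x'=(x_1,\dots,x_d)$, the formula
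\begin{equation}\label{eq:Phi}
\Phi(x)=\Bigl(c_{s_1}(x'),\dots,c_{s_d}(x'),\ \frac{c_{s_{d+1}}(x')}{c_{t_{d+1}}(x')}\,x_{d+1},\dots,\frac{c_{s_n}(x')}{c_{t_n}(x')}\,x_n\Bigr)
\end{equation}
gives a $(t,s)$-definable bijection $\rv^{-1}(t)\to\rv^{-1}(s)$.
\end{lem}
\begin{proof}
By maximality and Lemma~\ref{lem:center}, each $t_i$ with $i>d$ has a center over $t'$. So $t\in\acl(x')$ for any $x'\in\rv^{-1}(t')$. Lemmas~\ref{lem:effective} and~\ref{lem:center} now provide all the centers $c_r$. The point $(c_{s_i}(x'))_{i\le n}$ of $\rv^{-1}(s)$ has transcendence degree at most $d$. Hence $e\le d$, and $e=d$ by symmetry.

The first $d$ coordinates of $\Phi$ form a map $\phi:\rv^{-1}(t')\to\rv^{-1}(s')$, which is bijective by Proposition~\ref{prop:auto}. For fixed $x'$, each remaining coordinate is multiplication by an element of $\rv^{-1}(s_i/t_i)$, and so is a bijection $\rv^{-1}(t_i)\to\rv^{-1}(s_i)$.
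\end{proof}

\begin{thm}\label{thm:lift}
Let $C\sub(\RV^\times)^n\times(\RV^\times)^n$ be a finite correspondence. There is a definable $C^\uparrow\sub\rv^{-1}(C)$ that meets $\rv^{-1}(t)\times\rv^{-1}(s)$ in the graph of a bijection $\rv^{-1}(t)\to\rv^{-1}(s)$ for every $(t,s)\in C$. Moreover, every isomorphism $G:(U,f)\to(V,g)$ in $\RV[k,\cdot]$ has a lift.
\end{thm}
\begin{proof}
For the first assertion, apply Lemma~\ref{lem:local} to each $(t,s)\in C$ and use compactness. For the second, do the same for each $u\in U$, with the tuples obtained from $f(u)$ and $g(G(u))$ by deleting the entries $\infty$. They have equal length because $G$ preserves weight.
\end{proof}

Together with Corollary~\ref{cor:onto}, this gives the first line of \eqref{eq:main}.

\begin{cor}\label{cor:main}
The map $\LL$ induces surjective homomorphisms
\[
\gsk\RV[k,\cdot]\longrightarrow\gsk\VF[k,\cdot],\qquad \gsk\RV[k]\longrightarrow\gsk\VF[k].
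\]
\end{cor}

\section{Jacobians}\label{sec:diff}

Derivatives in $\VF$ are taken with respect to the valuation topology.

\begin{lem}\label{lem:diff}
Let $h$ be an $\RV$-definable partial function from $\VF^n$ to $\VF$, defined at a point $x$ with $\td(x)=n$. Then $h$ is defined near $x$ and differentiable at $x$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:alg}, $y=h(x)$ is algebraic over $F(x)$. So the ideal of $(x,y)$ in $F[X,Y]$ is generated by one polynomial $P$, and $\partial_YP(x,y)\ne0$. For $\tilde x$ near $x$, let $\tilde y$ be a root of $P(\tilde x,Y)$ nearest to $y$. The identity $\partial_YP/P=\sum_i1/(Y-y_i)$, where the $y_i$ are the roots of $P(\tilde x,Y)$, gives
\[
\vv(\tilde y-y)\ge\vv(P(\tilde x,y))-\vv(\partial_YP(\tilde x,y)).
\]
Thus $\tilde y-y=O(\tilde x-x)$. Each $Q\in F[X,Y]$ is either a multiple of $P$ or nonzero at $(x,y)$. In both cases $\rv(Q(\tilde x,\tilde y))=\rv(Q(x,y))$ once $\tilde x$ is close enough to $x$. By Theorem~\ref{thm:qe}(1) for the graph of $h$, we get $h(\tilde x)=\tilde y$ near $x$. Expanding $P(\tilde x,\tilde y)=0$ to first order at $(x,y)$ now shows that $h$ is differentiable at $x$.
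\end{proof}

\begin{defn}
Let $H$ be a definable map between subsets of $\VF^n\times\RV^m$ and $\VF^n\times\RV^{m'}$, and let $H(x,u)=(y,w)$. The \emph{Jacobian} $\jcb_\VF H(x,u)$ is the determinant of the derivative at $x$, if it exists, of the partial function with graph $\{(\tilde x,\tilde y):H(\tilde x,u)=(\tilde y,w)\}$.
\end{defn}

The next definition restates those of \cite[\S9]{Yin}.

\begin{defn}
For $t,s\in(\RV^\times)^n$, put $\jcb_\Gamma(t,s)=\sum_i\vrv(s_i/t_i)$. Suppose that $(t,s)$ lies in a finite correspondence $C$, and let $Z$ be the Zariski closure of $\{(\xi,\eta)\in(\K^\times)^{2n}:(t\xi,s\eta)\in C\}$. If $Z$ is smooth at $(1,\dots,1)$ and its tangent space there is the graph of an invertible linear map $\lambda:\K^n\to\K^n$, put
\[
\jcb_\RV C(t,s)=\det\lambda\cdot\prod_i s_i/t_i .
\]
For an isomorphism $G:(U,f)\to(V,g)$, we write $\jcb_\Gamma G(u)$ and $\jcb_\RV G(u)$ for these quantities at the point $(f(u),g(G(u)))$ of $C_G$.
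\end{defn}

When $t,s\in(\K^\times)^n$, the element $\jcb_\RV C(t,s)$ is the determinant of the tangent map of $C\cap(\K^\times)^{2n}$ at $(t,s)$.

\begin{lem}\label{lem:jac}
The bijection $\Phi$ of Lemma~\ref{lem:local} is differentiable, and $\rv(\jcb_\VF\Phi)$ is a constant $J$ with $\vrv(J)=\jcb_\Gamma(t,s)$. If $t$ is generic and $(t,s)$ lies in a finite correspondence $C$, then $\jcb_\RV C(t,s)$ is defined and equals $J$.
\end{lem}
\begin{proof}
Centers are differentiable by Lemma~\ref{lem:diff}. Up to the order of the coordinates, the derivative of \eqref{eq:Phi} is block triangular, so
\[
\rv(\jcb_\VF\Phi(x))=\pm\rv(\jcb_\VF\phi(x'))\prod_{i>d}s_i/t_i,\qquad \phi=(c_{s_1},\dots,c_{s_d}).
\]
This is constant by Lemma~\ref{lem:homog}. It remains to treat $\phi$, so assume that $t,s$ are generic and $\Phi=\phi$. Fix $x\in\rv^{-1}(t)$, put $y=\phi(x)$, and let $P_j$ be the polynomial that defines $c_{s_j}$.

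We first move to the residue field. Given $\gamma\in\Gamma$, choose $a$ of value $\gamma$ with $\rv(a)\notin\rv(F(x)^\alg)$. Then $(t,\rv(a))$ is generic by Lemma~\ref{lem:center}, so $t$ stays generic over $F(a)^\alg$. So does $s$, by Lemma~\ref{lem:alg}, because $\phi$ is bijective. After finitely many such extensions, $F$ is algebraically closed, and $\vv(F^\times)$ contains the values of all $t_i,s_i$ and the finitely many $\Gamma$-parameters of $C$. In particular, $C$ is defined over $F$. Scaling coordinates by elements of $F^\times$ multiplies $J$, $\prod_i s_i/t_i$ and $\jcb_\RV C(t,s)$ by the same factor. We may therefore assume $t,s\in(\K^\times)^n$. By Lemma~\ref{lem:effective}, each of the generic tuples $t$ and $s$ is then algebraically independent over the residue field $\overline F$ of $F$.

Scale $P_j$ so that it has coefficients in $\OO\cap F$ and nonzero reduction $\overline P_j$. By the independence of $t$, the reduction $\overline P_j(t,Y)$ of $P_j(x,Y)$ is nonzero. By Remark~\ref{rem:roots}, it has $s_j$ as a simple root. Hence
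\[
\frac{\partial\phi_j}{\partial x_i}(x)=-\frac{\partial_{X_i}P_j}{\partial_YP_j}(x,y_j)
\quad\text{lies in $\OO$ and has residue}\quad
\lambda_{ji}=-\frac{\partial_{X_i}\overline P_j}{\partial_Y\overline P_j}(t,s_j).
\]
Differentiating $\overline P_j(t,s_j)=0$ gives $ds_j=\sum_i\lambda_{ji}\,dt_i$ in $\Omega_{\overline F(t,s)/\overline F}$. Both $t$ and $s$ are transcendence bases in characteristic $0$, so both $(dt_i)$ and $(ds_j)$ are bases of this space. Thus $\det\lambda\ne0$, and $J=\det\lambda$ has value $0$, as required.

Finally, $C\cap(\K^\times)^{2n}$ is constructible over $\overline F$ by Theorem~\ref{thm:qe}(3), and it has dimension at most $n$. The point $(t,s)$ has transcendence degree $n$ over $\overline F$. It is therefore a generic point of an $n$-dimensional component of the Zariski closure, and a smooth point of that closure. The $\overline P_j$ vanish on this component. So the tangent space is contained in the graph of $\lambda$, and equals it by dimension.
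\end{proof}

For $k\geq1$, a definable set in $\RV$ has \emph{$\RV$-dimension less than $k$} if it admits a definable finite-to-one map to $\RV^{k-1}$.

\begin{thm}\label{thm:jaclift}
Let $k\ge1$, and let $G:(U,f)\to(V,g)$ be an isomorphism in $\RV[k]$ with $f(U)\sub(\RV^\times)^k$.
\begin{enumerate}
\item There is a lift $G^\uparrow$ with $\vv(\jcb_\VF G^\uparrow(x,u))=\jcb_\Gamma G(u)$ everywhere.
\item Let $\rho:U\to\RV^\times$ be definable. Suppose that $\vrv\circ\rho=\jcb_\Gamma G$ everywhere, and that $\rho=\jcb_\RV G$ outside a definable set of $\RV$-dimension less than $k$. Then there is a lift $G^\uparrow$ with $\rv(\jcb_\VF G^\uparrow(x,u))=\rho(u)$ everywhere.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $u\in U$, and put $t=f(u)$ and $s=g(G(u))$. By compactness it suffices to find a $u$-definable bijection $\rv^{-1}(t)\to\rv^{-1}(s)$ with the required Jacobian. Let $\Phi$ and $J$ be as in Lemma~\ref{lem:jac}. Then $\Phi$ settles (1).

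For (2), suppose first that $t$ is generic. If $u$ were in the exceptional set, then $t$ would be algebraic over a tuple in $\RV^{k-1}$, hence over a tuple $z\in\VF^{k-1}$. By Lemma~\ref{lem:effective}, $\rv^{-1}(t)$ would contain a point algebraic over $F(z)$, contrary to genericity. So $\rho(u)=\jcb_\RV G(u)=J$, and $\Phi$ works.

If $t$ is not generic, then $d<k$ in Lemma~\ref{lem:local}. Since $f$ is finite-to-one, the $u$-definable element $r=\rho(u)/J$ lies in $\acl(t)$. It has value $0$, so its center $c_r(x')$ is a unit of $\OO$. The substitution
\[
x_k\longmapsto c_{t_k}(x')+c_r(x')\bigl(x_k-c_{t_k}(x')\bigr)
\]
is therefore a bijection of $\rv^{-1}(t)$ with Jacobian $c_r(x')$. Follow it by $\Phi$.
\end{proof}

\section{Volume forms}\label{sec:vol}

We recall the categories of \cite[\S10]{Yin}. For $k=0$ they are the categories without volume forms, which Corollary~\ref{cor:main} covers. Let $k\ge1$.

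\begin{defn}
An object of $\mu\VF[k]$ is a pair $(A,\omega)$, where $A\sub\VF^k\times\RV^m$ belongs to $\VF[k]$ and $\omega:A\to\RV^\times$ is definable. A morphism $(A,\omega)\to(A',\omega')$ is a definable bijection $H$ between the complements of definable subsets of $\VF$-dimension less than $k$, such that
\begin{equation}\label{eq:measure}
\omega=(\omega'\circ H)\cdot\rv(\jcb_\VF H).
\end{equation}
Morphisms that agree outside such a subset are identified. In $\mu_\Gamma\VF[k]$ the forms take values in $\Gamma$, and the condition is $\omega=\omega'\circ H+\vv(\jcb_\VF H)$.
\end{defn}

\begin{rem}\label{rem:ae}
By Lemmas~\ref{lem:alg} and~\ref{lem:diff}, definable bijections preserve the points $(x,u)$ with $\td(x)=k$, have Jacobians there, and obey the chain rule there. By Corollary~\ref{cor:onto}, a definable set without such points has $\VF$-dimension less than $k$. So a definable bijection that satisfies \eqref{eq:measure} at these points restricts to a morphism, and so does its inverse. It thus gives an isomorphism. The same holds for $\Gamma$-valued forms.
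\end{rem}

\begin{defn}
An object of $\mu\RV[k]$ is a triple $(U,f,\omega)$ with $(U,f)\in\RV[k]$ and $\omega:U\to\RV^\times$ definable. Put $U^\circ=f^{-1}((\RV^\times)^k)$. An isomorphism $(U,f,\omega)\to(V,g,\omega')$ is an $\RV[k]$-isomorphism $G:(U^\circ,f)\to(V^\circ,g)$ such that $\rho=\omega/(\omega'\circ G)$ satisfies the two hypotheses of Theorem~\ref{thm:jaclift}(2). In $\mu_\Gamma\RV[k]$ the forms take values in $\Gamma$, and the condition is $\omega=\omega'\circ G+\jcb_\Gamma G$. In both cases, $\LL(U,f,\omega)$ is $\LL(U,f)$ with the form $(x,u)\mapsto\omega(u)$.
\end{defn}

\begin{thm}\label{thm:volonto}
Every object $(A,\omega)$ of $\mu\VF[k]$ is isomorphic to the lift of an object of $\mu\RV[k]$. The same holds for $\mu_\Gamma\VF[k]$ and $\mu_\Gamma\RV[k]$.
\end{thm}
\begin{proof}
Take $T$ from Corollary~\ref{cor:pullback}. Let $U=\{(\rv(y),w):(y,w)\in T(A)\}$, and let $f$ be the projection to the first $k$ coordinates. Then $\mathbf c\circ T$ is a bijection $A\to\LL(U,f)$, so $(U,f)\in\RV[k]$ by Corollary~\ref{cor:onto}. The form $\omega\circ T^{-1}$ descends to $U$. With the $\RV$-coordinates fixed, each step of $\mathbf c\circ T$ is the identity or translates one coordinate by a function of the others. Its Jacobian is therefore $1$ at points of transcendence degree $k$. Apply Remark~\ref{rem:ae}.
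\end{proof}

\begin{thm}\label{thm:vollift}
Every isomorphism in $\mu\RV[k]$ has a lift that is an isomorphism in $\mu\VF[k]$. The same holds for $\mu_\Gamma\RV[k]$ and $\mu_\Gamma\VF[k]$.
\end{thm}
\begin{proof}
Each point of $\LL(U,f)\smallsetminus\LL(U^\circ,f)$ has a zero $\VF$-coordinate, so this set has $\VF$-dimension less than $k$. The same is true for $(V,g)$. Now apply Theorem~\ref{thm:jaclift} and Remark~\ref{rem:ae}, using part (2) of the theorem for $\mu\RV[k]$ and part (1) for $\mu_\Gamma\RV[k]$.
\end{proof}

These two theorems give the second line of \eqref{eq:main}.

\begin{cor}
The map $\LL$ induces surjective homomorphisms
\[
\gsk\mu\RV[k]\longrightarrow\gsk\mu\VF[k],\qquad \gsk\mu_\Gamma\RV[k]\longrightarrow\gsk\mu_\Gamma\VF[k].
\]
\end{cor}

The remaining variants in \cite{Yin} follow at once. The proof of Theorem~\ref{thm:volonto} does not change the values of the form, so the corollary also holds for the full subcategories with trivial forms. The versions that involve all $k$ together are obtained by summing over $k$.

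\end{document}
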